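\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\vb}{\bar v}
\newcommand{\cC}{\mathcal C}
\newcommand{\tC}{\tilde{\mathcal C}}
\newcommand{\Tr}{\mathrm{Tr}}
\begin{document}

\title{NNLL threshold resummation of the hadron-jet\\ cross section in photoproduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We resum the threshold logarithms in the photoproduction of a large-$p_T$ hadron
and a jet to next-to-next-to-leading logarithmic (NNLL) accuracy, for direct and
resolved photons. The cross section is differential in the transverse momenta and
rapidities of both the hadron and the jet. The dependence on colour and on the jet
radius $R$ is exact, and no large non-global logarithms occur. All logarithmically
enhanced NNLO terms follow. For the variables $x_{LL}$, which do not involve the jet
energy, the recoil of the jet axis extends the distribution beyond its Born
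endpoints, into a wedge fixed by $R$. We also resum the endpoint
$x^\gamma_{obs}\to1$ at arbitrary proton momentum fraction. The results are
analytic; no numerical study is made.
\end{abstract}

\section{Introduction}

Photoproduction at large transverse momentum probes the gluon densities of the
proton and of the photon already at Born level. In the reaction
$\gamma p\to h+jet+X$, the momentum fractions of the incoming partons can be
estimated from one hadron and the recoiling jet. Fontannaz, Guillet and Heinrich
\cite{fgh} calculated this reaction at NLO and studied the estimators $x_{obs}$ and
$x_{LL}$. They found large higher order effects: near $p_T=7$\,GeV, a common
variation of the scales by a factor of two changes the cross section by about
$+30\%$ and $-20\%$. De Florian \cite{df} found large corrections in the
corresponding $pp$ reaction, and noted that soft gluons must be resummed in extreme
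kinematics.

Much has since been learnt about related reactions. Threshold logarithms have been
resummed at NLL for inclusive hadron photoproduction \cite{dpsv}, and used to
approximate the NNLO inclusive jet cross section \cite{kkm}. In hadronic collisions
the resummation has been taken to NNLL for one hadron \cite{cgt,hrsv}, and beyond NLL
for hadron pairs \cite{pairs}. For dijets it was formulated at NLL, with narrow cones
and integrated over the total rapidity \cite{kos}. NNLO corrections are known for
identified hadrons in $pp$ collisions and in DIS \cite{nnlo}, and dijet
photoproduction has been matched to parton showers \cite{powheg}. To our knowledge,
the hadron-jet photoproduction cross section is still known only at NLO.

The inclusive results cannot simply be carried over. When the jet is measured, a
soft gluon changes the reconstructed momentum fractions in one way if it is
clustered into the jet and in another way if it is not. The three fractions then
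require three independent Mellin variables, and the soft function depends on their
ratios and on the jet boundary.

In this paper we solve this problem at NNLL. The main result is
eq.~(\ref{master}), with the soft function (\ref{soft1}). In place of the single
order in $\alpha_s$ of ref.~\cite{fgh}, it gives the four highest powers of the
threshold logarithm at every order, for the fourfold differential cross section.
We use the standard decoupling of soft and collinear modes \cite{kos,bs,hrsv},
together with known hard functions, jet functions and anomalous dimensions. The use
of one Mellin variable per parton follows the Drell-Yan rapidity distribution
\cite{rap}. What is new is the treatment of the hadron-jet measurement, its soft
function, and the consequences for $x_{LL}$ and $x_{obs}$.

Section 2 derives the factorised form of the cross section. Section 3 collects the
known inclusive ingredients. In section 4 we calculate the soft function and give
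the resummed cross section and its NNLO expansion. Section 5 deals with the
$x_{LL}$ and $x_{obs}$ distributions, and section 6 concludes.

\section{Theoretical framework}

The proton moves along $+z$ and the photon along $-z$. We work at fixed photon
energy $E^\gamma$; the integral over the photon flux is done last. Jets are defined
by the $k_T$, Cambridge/Aachen or anti-$k_T$ algorithm, with $R\le\pi/2$ of order
one. The observed jet is the hardest one in the azimuthal hemisphere opposite to the
hadron, which at NLO is the jet selected in \cite{fgh}. We recombine four-momenta,
and denote by $E_T$ and $\eta^{jet}$ the transverse momentum and rapidity of the
jet. The Snowmass rule used in \cite{fgh} is treated in section 5.

With $\Delta=\eta^h-\eta^{jet}$, $v=1/(1+e^\Delta)$ and $\vb=1-v$, we use the
variables of \cite{df},
\begin{equation}
X=\frac{E_T(e^{-\eta^h}+e^{-\eta^{jet}})}{2E^\gamma},\qquad
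Y=\frac{E_T(e^{\eta^h}+e^{\eta^{jet}})}{2E^{\rm p}},\qquad
Z=\frac{p_T^h}{E_T}.
\end{equation}
The estimators of \cite{fgh} are
\begin{equation}
x^\gamma_{LL}=XZ,\quad x^{\rm p}_{LL}=YZ,\quad
x^\gamma_{obs}=X(\vb+vZ),\quad x^{\rm p}_{obs}=Y(v+\vb Z).
\end{equation}
The hard scale is $Q^2=XYS_{\gamma p}=E_T^2/(v\vb)$. At Born level $\hat s=Q^2$,
$\hat t=-\vb Q^2$ and $\hat u=-vQ^2$; we take $v$ and $\vb$ of order one.
Collinear factorisation reads
\begin{equation}\label{conv}
\frac{Q^2\,d\sigma}{dX\,dY\,dZ\,dv}=\sum_{a,b,c}\int\frac{dx_1}{x_1}\frac{dx_2}{x_2}
\frac{dz}{z}\,F_{a/\gamma}(x_1,M)\,F_{b/p}(x_2,M)\,D^h_c(z,M_F)\,
\cC_{abc}(\xi_1,\xi_2,\xi_3),
\end{equation}
where $\xi_1=X/x_1$, $\xi_2=Y/x_2$ and $\xi_3=Z/z$. For a direct photon
$F_{\gamma/\gamma}=\delta(1-x_1)$. We label by $1,2,3,4$ the photon-side parton,
the proton-side parton, the fragmenting parton and the jet. At fixed $Q$ and $v$,
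eq.~(\ref{conv}) is a triple Mellin convolution, so we need
\begin{equation}
\tC(N_1,N_2,N_3)=\int_0^\infty\prod_{i=1}^3d\xi_i\,\xi_i^{N_i-1}\;
\cC(\xi_1,\xi_2,\xi_3).
\end{equation}

The $\xi_i$ can exceed one, so we must first show that large moments select the
threshold. We boost to $\eta^{jet}=0$, put the hadron at azimuth $\pi$, and write
$k^\pm=k^0\pm k^z$. Let $K$ be the total momentum recoiling against parton 3, $y_K$
its rapidity, and $\varrho^2=1+K^2/p_{T3}^2$. Define $\chi_1=\xi_1\xi_3$ and
$\chi_2=\xi_2\xi_3$, the partonic analogues of $x_{LL}^{\gamma,\rm p}$.
Conservation of the $\pm$ components gives, for any number of partons,
\begin{equation}\label{chi}
\frac1{\chi_1}=v+\vb\,\varrho\,e^{-y_K},\qquad
\frac1{\chi_2}=\vb+v\,\varrho\,e^{y_K}.
\end{equation}
Concavity of the logarithm implies $-\ln\chi_1\ge\vb(\ln\varrho-y_K)$ and
$-\ln\chi_2\ge v(\ln\varrho+y_K)$. Hence, on the contour
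${\rm Re}\,(N_1,N_2,N_3)=(v,\vb,1)N$, and for any imaginary parts,
\begin{equation}\label{bound}
\bigl|\xi_1^{N_1}\xi_2^{N_2}\xi_3^{N_3}\bigr|=(\chi_1^{v}\chi_2^{\vb})^N
\le\Bigl(1+\frac{K^2}{p_{T3}^2}\Bigr)^{-v\vb N}.
\end{equation}
Large $N$ therefore forces $K^2\lesssim Q^2/N$. The recoil consists of collinear
partons, at angles of order $N^{-1/2}$, and soft partons, with momenta of order
$Q/N$. We use this contour for the inverse transform and count all $N_i$ as being of
order $N$.

Let $m$ and $\phi_J$ be the mass and azimuth of the jet, $m_T^2=m^2+E_T^2$, and let
$k$ be the total momentum outside the jet, parton 3 excepted. Momentum conservation
reads
\begin{equation}
\frac{E_T}{\vb\xi_1}=\xi_3E_Te^{-\Delta}+m_T+k^-,\quad
\frac{E_T}{v\xi_2}=\xi_3E_Te^{\Delta}+m_T+k^+,\quad
\xi_3E_T=E_T\cos\phi_J+k^x.
\end{equation}
Since $E_T\sin\phi_J=-k^y$, we have $\cos\phi_J=1+O(N^{-2})$. To first order in
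$1/N$,
\begin{equation}\label{lin}
\sum_{i=1}^3N_i(1-\xi_i)=\frac{N_4\,m^2}{2E_T^2}
+\frac{\vb N_1k^-+vN_2k^+-(N_3-vN_1-\vb N_2)\,k^x}{E_T},
\end{equation}
where
\begin{equation}
N_4\equiv\vb N_1+vN_2 .
\end{equation}
The jet mass is $m^2=m_c^2+2E_T\sum\omega$. Here $m_c$ is the mass of the collinear
partons, $\omega=k^0-k^x$ for each soft parton, and the sum runs over those in the
jet.

It is convenient to project directions stereographically onto a plane, as in
\cite{hatta}, with the jet axis at infinity. For a massless parton of rapidity $y$
and azimuth $\phi$ we set
\begin{equation}\label{udef}
u=(u_z,u_y)=\frac{(k^z,k^y)}{\omega}=\frac{(\sinh y,\ \sin\phi)}{\cosh y-\cos\phi},
\qquad 2k\cdot k'=\omega\omega'|u-u'|^2 .
\end{equation}
Partons 1, 2 and 3 lie on the $u_z$ axis at $u_1=-1$, $u_2=1$ and $u_3=\vb-v$. Their
values of $\omega$ are $E_T/(2\vb)$, $E_T/(2v)$ and $E_T/(2v\vb)$. The exterior of
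the cone, $y^2+\phi^2>R^2$, becomes a bounded domain $\Omega$ containing these three
points. We have $k^-=\omega|u-u_2|^2/2$, $k^+=\omega|u-u_1|^2/2$ and
$k^x=\omega(|u|^2-1)/2$. By (\ref{lin}), each soft parton carries the weight
$\exp[-\omega h(u)/E_T]$, with $h=N_4$ in the jet and
\begin{equation}\label{h}
h(u)=\tfrac12\Bigl[\vb N_1|u-u_2|^2+vN_2|u-u_1|^2
+(N_3-vN_1-\vb N_2)(1-|u|^2)\Bigr]
\end{equation}
outside it. On the contour, ${\rm Re}\,h=2v\vb N>0$ everywhere. At the three hard
directions $h(u_i)=N_iE_T/\omega_i$. With $\ell(u)=\ln h(u)-\ln N_4$, this gives
\begin{equation}
\ell_1=\ln\frac{2\vb N_1}{N_4},\qquad \ell_2=\ln\frac{2vN_2}{N_4},\qquad
\ell_3=\ln\frac{2v\vb N_3}{N_4},\qquad \ell_i\equiv\ell(u_i).
\end{equation}

Soft gluons decouple from the collinear partons into four Wilson lines, as in the
inclusive case \cite{kos,bs,hrsv}. It remains to check that the measurement does not
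couple the two sectors. The collinear partons are at angles much smaller than $R$.
They all end up in the jet and, in the clustering of soft partons, act as one hard
particle along its axis. The weight (\ref{lin}) is thus the product of a function of
$m_c^2$ and a function of the soft momenta. For each Born channel, with $M=M_F=\mu$
and up to powers of $1/N$,
\begin{equation}\label{fact}
\tC=J(\mu)\,\Tr\bigl[H(\mu)\,S(\mu)\bigr],\qquad
S=\sum_{s}\langle0|O^\dagger|s\rangle\langle s|O|0\rangle\,
e^{-\sum_{k\in s}\omega h(u)/E_T}.
\end{equation}
Here $O$ is the time-ordered product of the Wilson lines. The jet algorithm decides
which form of $h$ applies to each soft parton. The function $J$ is the usual
inclusive jet function, Laplace transformed with $\exp(-N_4m_c^2/2E_T^2)$. The colour
matrix $H$ is $|{\cal M}\rangle\langle{\cal M}|/16\pi$, averaged over initial spins
and colours, where ${\cal M}$ is the $2\to2$ amplitude with its infrared poles
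subtracted in the $\overline{MS}$ scheme.

Large non-global logarithms \cite{ds} arise when neighbouring angular regions are
restricted at very different scales. Here $h$ is of order $N$ on both sides of the
jet boundary, and $S$ has the single scale $E_T/N$. Non-global and clustering
effects start at order $\alpha_s^2(E_T/N)$, multiplied by a function of $v$, $R$ and
the ratios $N_i/N_4$. They lie beyond NNLL. The three jet algorithms therefore give
the same result at this accuracy.

\section{Large-$p_T$ hadron inclusive cross section}

On the line $(N_1,N_2,N_3)=(v,\vb,1)N$, eq.~(\ref{h}) gives $h=N_4$ everywhere. The
jet boundary disappears, the weight becomes $\exp(-NK^2/Q^2)$, and (\ref{fact}) is
the inclusive formula of \cite{cgt,hrsv}. We recall its ingredients, none of which
is new.

Let $a=\alpha_s/4\pi$, $\beta_0=11C_A/3-2n_f/3$ and $\bar N=Ne^{\gamma_E}$. We write
$d_{ij}=-\mathbf T_i\cdot\mathbf T_j$ and $C_i=\mathbf T_i^2=\sum_{j\ne i}d_{ij}$.
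A direct photon has $\mathbf T_1=0$ and $B_1=0$ below. Through two loops, the
amplitude obeys $d|{\cal M}\rangle/d\ln\mu=\Gamma|{\cal M}\rangle$ with \cite{bn}
\begin{align}
\Gamma&=\gamma_c\,G+\sum_{i=1}^4\Bigl[\frac{C_i}2\Bigl(\gamma_w-\gamma_c\ln\frac{\mu^2}{Q^2}\Bigr)-B_i\Bigr],
\label{Gam}\\
G&=-i\pi(d_{12}+d_{34})+(d_{13}+d_{24})\ln\vb+(d_{14}+d_{23})\ln v .\nonumber
\end{align}
At leading power, the moments $\tilde f_i$ of the parton densities and fragmentation
functions, and the jet function, obey \cite{bs,bnx}
\begin{equation}\label{rg}
\frac{d\ln\tilde f_i}{d\ln\mu}=-2\bigl[C_i\gamma_c\ln\bar N_i-B_i\bigr],\qquad
\frac{d\ln J}{d\ln\mu}=-2\bigl[C_4(\gamma_cL_J+\gamma_w)-B_4\bigr],
\end{equation}
with $L_J=\ln[2E_T^2/(\bar N_4\mu^2)]$. The expansions are
$\gamma_c=4a(1+K_ca+\dots)$, $\gamma_w=wa^2+\dots$ and
$B_i=B_i^{(1)}a+B_i^{(2)}a^2+\dots$, where $B_q^{(1)}=3C_F$, $B_g^{(1)}=\beta_0$ and
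\begin{align}
K_c&=C_A\bigl(\tfrac{67}9-\tfrac{\pi^2}3\bigr)-\tfrac{10}9n_f,\nonumber\\
w&=C_A\bigl(-\tfrac{808}{27}+\tfrac{11\pi^2}9+28\zeta_3\bigr)
+n_f\bigl(\tfrac{112}{27}-\tfrac{2\pi^2}9\bigr),\nonumber\\
B_q^{(2)}&=C_F^2\bigl(\tfrac32-2\pi^2+24\zeta_3\bigr)
+C_FC_A\bigl(\tfrac{17}6+\tfrac{22\pi^2}9-12\zeta_3\bigr)
-C_Fn_f\bigl(\tfrac13+\tfrac{4\pi^2}9\bigr),\nonumber\\
B_g^{(2)}&=C_A^2\bigl(\tfrac{32}3+12\zeta_3\bigr)-\tfrac83C_An_f-2C_Fn_f .
\end{align}
The three-loop term of $\gamma_c$ is given in \cite{mvv}. The one-loop jet function
is $J=1+aj_1$, with \cite{bs}
\begin{equation}\label{j1}
j_1=2C_4L_J^2-B_4^{(1)}L_J+c_4,\quad c_q=C_F\bigl(7-\tfrac{2\pi^2}3\bigr),\quad
c_g=C_A\bigl(\tfrac{67}9-\tfrac{2\pi^2}3\bigr)-\tfrac{10}9n_f .
\end{equation}
The one-loop matrices $H$ for the resolved channels are given in \cite{hard}. For the
direct channels $H$ is a number, obtained by crossing the prompt photon amplitudes
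used in \cite{bs}.

At one loop only real emission contributes to $S$. The squared eikonal current is
$4g_s^2\omega^{-2}\sum_{i<j}d_{ij}W_{ij}$, where, for $i,j\le3$ and
$u_{ij}=u_i-u_j$,
\begin{equation}
W_{ij}=\frac{u_{ij}^2}{|u-u_i|^2|u-u_j|^2},\qquad W_{i4}=\frac1{|u-u_i|^2}.
\end{equation}
In $4-2\epsilon$ dimensions the phase space is
$\frac12\omega^{1-2\epsilon}d\omega\,d^{2-2\epsilon}u/(2\pi)^{3-2\epsilon}$.
Integrating over $\omega$ gives, for any $h$,
\begin{equation}\label{sij}
S=1+\frac{\alpha_s}\pi\sum_{i<j}d_{ij}s_{ij},\qquad
s_{ij}=e^{\gamma_E\epsilon}\,\Gamma(-2\epsilon)\int\frac{d^{2-2\epsilon}u}{\pi^{1-\epsilon}}\,
W_{ij}(u)\Bigl(\frac{\mu\,h(u)}{E_T}\Bigr)^{2\epsilon}.
\end{equation}
For $h=N_4$ the integrals $s_{i4}$ are scaleless. For $i,j\le3$, the integral of
$W_{ij}$ equals
$|u_{ij}|^{-2\epsilon}\Gamma(1+\epsilon)\Gamma^2(-\epsilon)/\Gamma(-2\epsilon)$, so
that
\begin{equation}\label{sincl}
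s_{ij}^{incl}=\frac1{\epsilon^2}+\frac{L_{ij}}\epsilon+\frac{L_{ij}^2}2+\frac{\pi^2}4,
\qquad L_{ij}=L-\ln u_{ij}^2,\qquad L=\ln\frac{\mu^2\bar N_4^2}{E_T^2}.
\end{equation}
This agrees with the soft function of \cite{bs}.

\section{Hadron-jet cross section}

We now take arbitrary $N_i$. As in \cite{diff}, we calculate the difference from a
simpler measurement, here the inclusive one at the same $N_4$:
\begin{equation}\label{diffeq}
s_{ij}-s_{ij}^{incl}=e^{-\gamma_E\epsilon}\,\Gamma(-2\epsilon)\,e^{\epsilon L}
\int_\Omega\frac{d^{2-2\epsilon}u}{\pi^{1-\epsilon}}\,W_{ij}(u)\bigl[e^{2\epsilon\ell(u)}-1\bigr].
\end{equation}
The domain is bounded and the bracket is of order $\epsilon$. Poles therefore come
only from those points $u_k$, $k\le3$, which belong to the dipole. We cut out a disc
of small radius $\delta$ around each. Inside it $W_{ij}\simeq|u-u_k|^{-2}$, whose
integral is $-\delta^{-2\epsilon}/[\epsilon\,\Gamma(1-\epsilon)]$. Since
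\begin{equation}\label{pref}
\frac{e^{-\gamma_E\epsilon}\,\Gamma(-2\epsilon)}{\Gamma(1-\epsilon)}
=-\frac1{2\epsilon}\Bigl(1+\frac{\pi^2}4\epsilon^2+\dots\Bigr),
\end{equation}
the disc contributes
\begin{equation}
\frac{e^{\epsilon(L-\ln\delta^2)}}{2\epsilon^2}\bigl(e^{2\epsilon\ell_k}-1\bigr)
=\frac{\ell_k}\epsilon+\ell_k^2+\ell_k(L-\ln\delta^2)+O(\epsilon).
\end{equation}
On the remaining domain $\Omega_\delta$ we can set $\epsilon=0$, which gives
$-\int d^2u\,W_{ij}\ell/\pi$. After subtraction of the poles, $S=1+aS_1+\dots$ with
\begin{equation}\label{soft1}
\frac{S_1}4=\sum_{i<j\le3}d_{ij}\Bigl(\frac{L_{ij}^2}2+\frac{\pi^2}4\Bigr)
+\sum_{k=1}^3C_k\bigl(\ell_k^2+\ell_kL\bigr)-\sum_{i<j\le4}d_{ij}I_{ij},
\end{equation}
\begin{equation}\label{Iij}
I_{ij}=\lim_{\delta\to0}\Bigl[\int_{\Omega_\delta}\frac{d^2u}\pi\,W_{ij}(u)\,\ell(u)
+\sum_{k\in\{i,j\},\,k\le3}\ell_k\ln\delta^2\Bigr].
\end{equation}
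The $I_{ij}$ are finite and independent of $\mu$. They contain the whole dependence
on $R$.

The finite part can be checked against a known case. Remove the cone and take
$\vb N_1=vN_2$, $N_3=vN_1+\vb N_2$. Then $\omega h=N_4k^0$, which is the Drell-Yan
weight, and $\ell_1=\ell_2=0$. We have $W_{12}d^2u=dy\,d\phi$, and the azimuthal
average of $\ln(\cosh y-\cos\phi)$ is $|y|-\ln2$. Thus
\begin{equation}
I_{12}=2\int_{-\infty}^\infty dy\,\ln\bigl(1+e^{-2|y|}\bigr)=\frac{\pi^2}6 .
\end{equation}
The dipole (12) in (\ref{soft1}) gives $d_{12}(2L_{12}^2+\pi^2/3)$, the Drell-Yan
soft function \cite{bnx}.

The evolution of $S$ follows from the $\mu$-independence of the product of
(\ref{fact}) with the three $\tilde f_i$. Its cusp part contains the logarithms
\begin{equation}
2\sum_{i<j}d_{ij}\ln\frac{\mu^2}{2p_i\cdot p_j}
+2\sum_{i\le3}C_i\ln\bar N_i+2C_4L_J .
\end{equation}
We insert $C_i=\sum_{j\neq i}d_{ij}$, $N_i=h(u_i)\omega_i/E_T$,
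$2p_i\cdot p_j=\omega_i\omega_ju_{ij}^2$ and $2p_i\cdot p_4=2E_T\omega_i$. A dipole
with $i,j\le3$ then multiplies $2(L_{ij}+\ell_i+\ell_j)$, and a dipole $(i4)$
multiplies $2\ell_i$. The $B_i$ cancel, and $d_{34}-d_{12}$ is proportional to the
unit matrix. We obtain
\begin{equation}\label{softrg}
\frac{dS}{dL}=\frac{\gamma_c}2\bigl(\{D,S\}+[\Pi,S]\bigr)-\hat c\,\gamma_wS,
\end{equation}
\begin{equation}
D=\sum_{i<j\le3}d_{ij}L_{ij}+\sum_{k=1}^3C_k\ell_k,\qquad \Pi=-2i\pi d_{12},\qquad
\hat c=\frac{C_1+C_2+C_3-C_4}2 .\nonumber
\end{equation}
At first order this requires $dS_1/dL=4D$. The explicit result (\ref{soft1})
satisfies it for all $N_i$, which is a second check. The evolution depends neither
on $R$ nor on the jet algorithm.

We evaluate $H$, $J$ and $S$ at the scales $\mu_h\sim Q$, $\mu_j\sim Q/\sqrt N$ and
$\mu_s\sim Q/N$, and evolve everything to $\mu_s$ with (\ref{Gam}) and (\ref{rg}).
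The matrix $G$ does not depend on $\mu$, so no path ordering is needed. With
$M_1=M_2=M$ and $M_3=M_F$, the resummed coefficient function is
\begin{equation}\label{master}
\boxed{\;\tC(N_1,N_2,N_3)=e^{\cal E}\,J(\mu_j)\,
\Tr\bigl[U\,H(\mu_h)\,U^\dagger\,S(\mu_s)\bigr]\;}
\end{equation}
where $U=\exp\bigl(G\int_{\mu_h}^{\mu_s}\gamma_c\,d\mu/\mu\bigr)$ and
\begin{align}\label{expo}
{\cal E}={}&\sum_{i=1}^4\int_{\mu_h}^{\mu_s}\frac{d\mu}\mu
\Bigl[C_i\Bigl(\gamma_w-\gamma_c\ln\frac{\mu^2}{Q^2}\Bigr)-2B_i\Bigr]
-2\int_{\mu_j}^{\mu_s}\frac{d\mu}\mu\bigl[C_4(\gamma_cL_J+\gamma_w)-B_4\bigr]\nonumber\\
&-2\sum_{i=1}^3\int_{M_i}^{\mu_s}\frac{d\mu}\mu\bigl[C_i\gamma_c\ln\bar N_i-B_i\bigr].
\end{align}
NNLL accuracy is reached with $\gamma_c$ and the running coupling at three loops,
$\gamma_w$ and $B_i$ at two loops, and $H$, $J$, $S$ at one loop. The formula then
fixes the terms $\alpha_s^n\ln^kN$ with $k\ge2n-3$, relative to the Born term, at
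every order $n$.

At fixed scales, (\ref{master}) is built from powers and logarithms of $N_i$, $N_4$
and $h(u)$. All have positive real parts on the contour, so the inverse transform is
unambiguous and meets no Landau pole. It is matched to the NLO calculation with the
same jet definition by
\begin{equation}\label{match}
d\sigma=d\sigma^{NLO}+d\sigma^{NNLL}-d\sigma^{NNLL}\big|_{\rm expanded\ to\ NLO}.
\end{equation}
Terms suppressed by $1/N$ are kept at NLO through (\ref{match}). They include the
part of the direct coefficient which compensates the inhomogeneous evolution of
$F_{a/\gamma}$.

Let us now extract the NNLO terms, with $M=M_F=\mu$. Since $da/dL=-\beta_0a^2$,
eq.~(\ref{softrg}) gives the two-loop soft matrix in any channel as the integral of
a known polynomial,
\begin{equation}\label{S2}
S_2(L)=S_2(0)+\int_0^LdL'\,\Bigl(\beta_0S_1+2\{D,S_1\}+2[\Pi,S_1]+4K_cD-\hat c\,w\Bigr).
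\end{equation}
Similarly $\ln J=aj_1+a^2j_2+\dots$, where, up to a constant,
\begin{equation}\label{j2}
j_2=-\tfrac23\beta_0C_4L_J^3+\bigl(2K_cC_4+\tfrac12\beta_0B_4^{(1)}\bigr)L_J^2
+\bigl(C_4w-B_4^{(2)}-\beta_0c_4\bigr)L_J .
\end{equation}
Inserted in (\ref{fact}), these determine every NNLO term which grows with $N$. The
remainder depends only on the ratios $N_i/N_4$, and we have not calculated it.

In the direct channels the colour algebra is trivial. Set
$d=d_{23}=(C_2+C_3-C_4)/2$ and $\lambda=C_2\ell_2+C_3\ell_3$. Then $d=C_F-C_A/2$ when
the jet is a gluon, and $d=C_A/2$ otherwise. For $\mu=Q$ we have
$L_{23}=\ln[\bar N_4^2/(4v^3\vb)]$ and $L_J=\ln(2v\vb/\bar N_4)$, and
\begin{align}\label{nnlo}
\ln\frac{\tC}H={}&a\bigl[j_1+2dL_{23}^2+4\lambda L_{23}+c_S\bigr]\nonumber\\
&+a^2\Bigl[j_2+\tfrac23\beta_0dL_{23}^3+2(\beta_0\lambda+K_cd)L_{23}^2
+(\beta_0c_S+4K_c\lambda-dw)L_{23}+O(1)\Bigr],\\
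c_S={}&\pi^2d+4\sum_{k=2,3}C_k\ell_k\bigl(\ell_k+\ln4v^2\bigr)
-4\bigl(d_{23}I_{23}+d_{24}I_{24}+d_{34}I_{34}\bigr).\nonumber
\end{align}

The functions $H$ and $J$ depend on the moments only through $N_4$. In each direct
channel they therefore cancel, to all orders, in the ratio to the inclusive
coefficient at the same $N_4$. With
$\eta_k=2C_k\int_{\mu_s}^{M_k}\gamma_c\,d\mu/\mu$ and $L$ taken at $\mu_s$,
\begin{equation}
\frac{\tC}{\tC^{incl}}=e^{\eta_2\ell_2+\eta_3\ell_3}
\Bigl\{1+\frac{\alpha_s(\mu_s)}\pi\Bigl[\sum_{k=2,3}C_k(\ell_k^2+\ell_kL)
-\sum_{i<j}d_{ij}I_{ij}\Bigr]+O(\alpha_s^2)\Bigr\}.
\end{equation}
The exponential evolves the density and the fragmentation function from $M$ and
$M_F$ down to $\mu_s$. Near threshold, the distribution of the jet for a given
hadron thus probes them at the soft scale. In a given direct channel it is free of
Sudakov double logarithms and of the hard virtual corrections.

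\section{The $x_{LL}$ and $x_{obs}$ distributions}

The joint distribution in $x^\gamma_{LL}$ and $x^{\rm p}_{LL}$ involves the moments
$\chi_1^{N_1}\chi_2^{N_2}$. It is given by (\ref{master}) with $N_3=N_1+N_2$. The
quadratic term in (\ref{h}) then vanishes, and outside the jet
\begin{equation}
h=N_4(1+\kappa u_z),\qquad \kappa=\frac{vN_2-\vb N_1}{N_4}.
\end{equation}
A soft gluon with $r=\omega/E_T$ gives
\begin{equation}\label{ray}
1-\chi_1=\vb\,r\,(1-u_z),\qquad 1-\chi_2=v\,r\,(1+u_z).
\end{equation}

The boundary of $\Omega$ is the curve (\ref{udef}) with $y=R\cos\psi$ and
$\phi=R\sin\psi$. Along it,
\begin{equation}
\frac{du_z}{d\psi}=-\frac{\phi(1-\cos\phi)+y\sinh y\,\sin\phi-(\cosh y-1)\,\phi\cos\phi}
{(\cosh y-\cos\phi)^2}.
\end{equation}
This is negative for $0<\psi<\pi$, because $\phi\cos\phi\le\sin\phi$ and
$\cosh y-1\le y\sinh y$. Hence $u_z$ decreases from $\coth(R/2)$ to $-\coth(R/2)$,
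and $\Omega$ has the form $|u_y|<\Upsilon(u_z)$, where $\Upsilon$ is the height of
the curve. The $u_y$ integrals $\rho_{ij}=\int du_y\,W_{ij}/\pi$ are elementary:
\begin{equation}\label{rho}
\rho_{i4}=\frac2{\pi|u_z-u_i|}\arctan\frac{\Upsilon(u_z)}{|u_z-u_i|},\qquad
\rho_{ij}=\frac{u_i-u_j}{2u_z-u_i-u_j}\,(\rho_{i4}-\rho_{j4}).
\end{equation}
We now exclude strips $|u_z-u_k|<\delta$ instead of discs. The integral of
$1/(\pi|u-u_k|^2)$ over a strip minus its disc is $\ln4$, so
\begin{equation}\label{I1d}
I_{ij}=\lim_{\delta\to0}\Bigl[\int_{|u_z-u_k|>\delta}du_z\,\rho_{ij}(u_z)\ln(1+\kappa u_z)
+\sum_{k\in\{i,j\},\,k\le3}\ell_k\ln4\delta^2\Bigr],
\end{equation}
with $|u_z|<\coth(R/2)$. This is exact in $R$.

For $R\to0$ at fixed $\kappa/R$, the domain becomes a disc of radius $2/R$ and only
the $I_{i4}$ survive. The angular average of $\ln(1+\kappa u_z)$ is $\ln(1-t)$, where
$4t(1-t)=\kappa^2|u|^2$. Integrating over $d|u|^2/|u|^2$ gives
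\begin{equation}
S_1-S_1^{incl}\to4C_4\Bigl[{\rm Li}_2(t_0)-\tfrac12\ln^2(1-t_0)\Bigr],\qquad
t_0=\tfrac12\Bigl(1-\sqrt{1-4\kappa^2/R^2}\Bigr).
\end{equation}

The range $1<|u_z|<\coth(R/2)$ in (\ref{ray}) describes gluons which deflect the jet
enough to push $\chi_1$ or $\chi_2$ above one. Their rate, relative to the Born term,
is $(\alpha_s/\pi)\sum d_{ij}\rho_{ij}\,du_z\,dr/r$. The inclusive soft function
contains no such contribution.

How far the distribution extends is fixed at all orders. Let
$A=(1-x^\gamma_{LL})/\vb$ and $A'=(1-x^{\rm p}_{LL})/v$. To first order in these
quantities, their values near threshold fill at most the wedge
\begin{equation}\label{wedge}
A+e^{-R}A'\ge0,\qquad A'+e^{-R}A\ge0 .
\end{equation}
Indeed, $A$ and $A'$ are sums of contributions and the wedge is a convex cone. The
jet mass and the remnants of legs 1, 2 and 3 add non-negative amounts to both. The
soft radiation outside the jet consists of clusters at distance at least $R$ from
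its axis. A massless cluster obeys (\ref{wedge}) by (\ref{ray}) and
$|u_z|\le\coth(R/2)$. A mass, at fixed $k_T$, $y$ and $\phi$, only increases $k^+$
and $k^-$. The one-gluon rate shows that both edges of the wedge are reached.

For real moments, the soft function accordingly converges for
$e^{-R}<vN_2/(\vb N_1)<e^R$. The point $N_2=0$ lies outside this range for every
$R$. Thus $x^\gamma_{LL}=1$ is not a threshold once $x^{\rm p}_{LL}$ is integrated
over, and the two variables must be resummed together.

The Snowmass rule requires only a small change. By (\ref{chi}), the exponent of the
weight is
\begin{equation}
-\frac{N_4}{p_{T3}}\sum k_T\,(\cosh y-\cos\phi+\kappa\sinh y),
\end{equation}
where the sum runs over all partons but 3. The condition $\eta^{jet}=0$ now reads
$\sum_{jet}k_Ty=0$. Subtracting it gives, inside the jet,
\begin{equation}\label{snow}
h=N_4\Bigl[1+\kappa\,\frac{\sinh y-y}{\cosh y-\cos\phi}\Bigr].
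\end{equation}
The second term vanishes linearly on the axis, so the jet function and the anomalous
dimensions are unchanged. One only adds to $I_{ij}$ the convergent integral of
$W_{ij}\ln(h/N_4)/\pi$ over the complement of $\Omega$. This covers the $x_{LL}$
distribution with the jet definition of \cite{fgh}. The argument does not extend to
distributions in the Snowmass $E_T$, whose collinear weight is not the jet mass.

We return to four-momentum recombination and consider $x^\gamma_{obs}$. At HERA the
proton momentum fraction is small, and it is useful to have a result which does not
require $N_2$ to be large. Conservation of the minus component gives, in the frame
$\eta^{jet}=0$,
\begin{equation}
\tau\equiv1-x^\gamma_{obs}=\frac{(m_T-E_T)+\sum k^-}{2E^\gamma},
\end{equation}
where the sum runs over all particles outside the jet except the hadron. Every term
is non-negative, so $\tau\to0$ is a threshold for any $x^{\rm p}_{obs}$. The resolved
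contribution is suppressed there by the fall-off of $\tilde F_{a/\gamma}$, a power
$1/N$ up to logarithms, and is left to the matching.

For the direct photon, $2E^\gamma=E_T/\vb$ at leading power. The weight $e^{-N\tau}$
is then (\ref{lin}) with $N_1=N$, $N_2=0$, $N_3=vN$ and $N_4=\vb N$. Energetic
radiation collinear to the proton is now allowed. It contributes $t_B/Q^2$ to $\tau$,
with $t_B=p_2^+\sum k^-$, and its recoil changes $v$ and $E_T$ only by powers of
$\tau$. It is described by the beam function of \cite{beam}, whose Laplace transform
with weight $e^{-Nt_B/Q^2}$ we call ${\cal B}$. With
$Q^2=x^{\rm p}_{obs}S_{\gamma p}$,
\begin{equation}\label{xobs}
\int d\tau\,e^{-N\tau}\,\frac{Q^2\,d\sigma}{d\tau\,dx^{\rm p}_{obs}\,dv}
=\sum_{b,c}{\cal B}_b(x^{\rm p}_{obs},\mu)\,\tilde D^h_c(vN,\mu)\,H\,J\,S .
\end{equation}
The one-loop matching of ${\cal B}$ onto $F_{b/p}$ is given in \cite{beam}. The beam
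function evolves like the jet function of parton 2, with $L_J$ replaced by
$L_B=\ln[Q^2/(\bar N\mu^2)]$.

Outside the jet we now have $h=N_4|u-u_2|^2/2$. This is again of order $N$ at the
jet boundary. In (\ref{diffeq}), only the disc around $u_2$ changes. The integral
over it is
$(2^{-2\epsilon}\delta^{2\epsilon}+\delta^{-2\epsilon})/[\epsilon\,\Gamma(1-\epsilon)]$.
By (\ref{pref}), its finite contribution is
$-\frac12(L-\ln2)^2-\frac{\pi^2}4-\frac12\ln^2(\delta^2/2)$. Therefore
\begin{equation}\label{softobs}
\frac{S_1}4=d_{23}\Bigl(\frac{L_{23}^2}2+\frac{\pi^2}4\Bigr)+C_3(\ell_3^2+\ell_3L)
-C_2\Bigl(\frac{(L-\ln2)^2}2+\frac{\pi^2}4\Bigr)-\sum_{i<j}d_{ij}I'_{ij}.
\end{equation}
Here $\ell_3=\ln2v^2$, and $I'_{ij}$ is (\ref{Iij}) with $\ell_2\ln\delta^2$ replaced
by $\frac12\ln^2(\delta^2/2)$.

In the derivation of (\ref{softrg}), the beam function replaces $\ln\bar N_2$ by
$L_B$. This turns $\ell_2$ into $\ln2-L$, in agreement with (\ref{softobs}), and
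$\hat c$ into $d_{23}-C_2$. The NNLL distribution is the product of (\ref{master}),
$\tilde D^h_c(vN,M_F)$ and ${\cal B}_b(\mu_B)$, with $\mu_B\sim Q/\sqrt N$. In it, $S$
is given by (\ref{softobs}), and the $i=2$ term in the second line of (\ref{expo}) is
replaced by
\begin{equation}
-2\int_{\mu_B}^{\mu_s}\frac{d\mu}\mu\bigl[C_2(\gamma_cL_B+\gamma_w)-B_2\bigr].
\end{equation}

\section{Conclusion}

We have extended the NLO hadron-jet photoproduction cross section by its threshold
logarithms to all orders, at NNLL accuracy. The result (\ref{master}) holds for
direct and resolved photons, with full colour and finite jet radius. It is
differential in the transverse momenta and rapidities of the hadron and the jet, and
contains the inclusive resummation as the special case of a constant weight $h$. Its
expansion, eqs.~(\ref{S2})--(\ref{nnlo}), gives all logarithmically enhanced NNLO
terms.

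For the $x_{LL}$ variables we obtained the soft function for both four-momentum and
Snowmass recombination. With four-momentum recombination, their distribution near
threshold occupies the wedge (\ref{wedge}), which reaches beyond the Born endpoints.
The variable $x^\gamma_{obs}$ has a threshold of its own, which we resummed for any
proton momentum fraction.

This is not a complete NNLO calculation, since the non-logarithmic and power
suppressed terms of that order are missing. The limit in which all three moments are
large is best suited to fixed-target energies and to the highest transverse momenta
at colliders. At the small proton momentum fractions of HERA, the controlled result
is the endpoint formula (\ref{xobs}). The size of the corrections, and their effect
on the scale dependence found in \cite{fgh}, remain to be determined numerically.

\begin{thebibliography}{99}
\bibitem{fgh} M. Fontannaz, J.Ph. Guillet and G. Heinrich, hep-ph/0206202.
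\bibitem{df} D. de Florian, arXiv:0904.4402.
\bibitem{dpsv} D. de Florian, M. Pfeuffer, A. Sch\"afer and W. Vogelsang,
arXiv:1305.6468; C. Uebler, A. Sch\"afer and W. Vogelsang, arXiv:1708.08284.
\bibitem{kkm} M. Klasen, G. Kramer and M. Michael, arXiv:1310.1724.
\bibitem{cgt} S. Catani, M. Grazzini and A. Torre, arXiv:1305.3870.
\bibitem{hrsv} P. Hinderer, F. Ringer, G. Sterman and W. Vogelsang, arXiv:1812.00915.
\bibitem{pairs} L.G. Almeida, G. Sterman and W. Vogelsang, arXiv:0907.1234;
P. Hinderer, F. Ringer, G. Sterman and W. Vogelsang, arXiv:1411.3149.
\bibitem{kos} N. Kidonakis, G. Oderda and G. Sterman, hep-ph/9801268.
\bibitem{nnlo} M. Czakon, T. Generet, A. Mitov and R. Poncelet, arXiv:2503.11489;
L. Dong, S. Fang, J. Gao, H.T. Li, D.Y. Shao and Y.J. Zhu, arXiv:2602.22972;
G. Fiore, A. Gehrmann-De Ridder, A. Huss, F. Merlotti and G. Stagnitto,
arXiv:2610.02327.
\bibitem{powheg} A. Feike, T. Je\v{z}o and M. Klasen, arXiv:2611.31501.
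\bibitem{bs} T. Becher and M.D. Schwartz, arXiv:0911.0681.
\bibitem{rap} S. Catani and L. Trentadue, Nucl. Phys. B327 (1989) 323;
P. Banerjee, G. Das, P.K. Dhani and V. Ravindran, arXiv:1708.05706.
\bibitem{hatta} Y. Hatta, arXiv:0810.0889.
\bibitem{ds} M. Dasgupta and G.P. Salam, hep-ph/0104277.
\bibitem{bn} S.M. Aybat, L.J. Dixon and G. Sterman, hep-ph/0607309;
E. Gardi and L. Magnea, arXiv:0901.1091; T. Becher and M. Neubert, arXiv:0903.1126.
\bibitem{bnx} T. Becher, M. Neubert and G. Xu, arXiv:0710.0680.
\bibitem{mvv} S. Moch, J.A.M. Vermaseren and A. Vogt, hep-ph/0403192.
\bibitem{hard} R. Kelley and M.D. Schwartz, arXiv:1008.2759;
A. Broggio, A. Ferroglia, B.D. Pecjak and Z. Zhang, arXiv:1409.5294.
\bibitem{diff} T.T. Jouttenus, I.W. Stewart, F.J. Tackmann and W.J. Waalewijn,
arXiv:1102.4344; T. Kasemets, W.J. Waalewijn and L. Zeune, arXiv:1512.00857.
\bibitem{beam} I.W. Stewart, F.J. Tackmann and W.J. Waalewijn, arXiv:0910.0467 and
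arXiv:1002.2213; C.F. Berger, C. Marcantonini, I.W. Stewart, F.J. Tackmann and
W.J. Waalewijn, arXiv:1012.4480.
\end{thebibliography}

\end{document}
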